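\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UMD}{\operatorname{UMD}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\Dini}{\operatorname{Dini}}
\newcommand{\cost}{\operatorname{cost}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
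\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title[H\"ormander kernel regularity]{Multilinear UMD-valued singular integrals with H\"ormander kernel regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $T1$ theorem for $\UMD$-valued extensions of multilinear singular integrals under H\"ormander's integral condition on the kernel. The result covers all $\UMD$ H\"older tuples, and in the bilinear case all triples of $\UMD$ spaces. It replaces the logarithmic Dini conditions of Airta, Martikainen and Vuorinen, which depend on the spaces and on the degree of linearity, by a condition with no modulus of continuity. The estimates hold for target exponents $r\ge 1$, and this range is sharp.
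\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $n$-linear singular integral operator (SIO) on $\R^d$ is given, when two of the functions have disjoint supports, by
\begin{equation}\label{eq:kernel}
\langle T(f_1,\dots,f_n),f_{n+1}\rangle=\int_{\R^{(n+1)d}}K(x_1,\dots,x_{n+1})\prod_{j=1}^{n+1}f_j(x_j)\ud x.
\end{equation}
For H\"older continuous kernels, the boundedness of $T$ is decided by the $T1$ theorems of David--Journ\'e \cite{DJ} and Grafakos--Torres \cite{GT}. We ask how much regularity is really needed, in particular when the functions take values in Banach spaces.

Regularity is usually measured by a pointwise modulus of continuity $\omega$, and one writes $\omega\in\Dini_\alpha$ if
$$
\int_0^1\omega(t)\Big(1+\log\frac1t\Big)^\alpha\frac{\ud t}{t}<\infty.
$$
For linear operators on scalar functions, $\alpha=1/2$ suffices by Figiel \cite{Fi} and Deng--Yan--Yang \cite{DYY}; see also Grau de la Herr\'an--Hyt\"onen \cite{GH}. K. Li \cite{Li} recently reached $\alpha=0$ in this case by Fourier methods in $L^2$. For functions with values in a $\UMD$ space, Figiel's exponent depends on the type and cotype of the space.

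The multilinear $\UMD$ theory for H\"older continuous kernels is due to Di Plinio, Li, Martikainen and Vuorinen \cite{DLMV1,DLMV2}. Its natural setting is a $\UMD$ H\"older tuple $\{X_1,\dots,X_{n+1}\}$, for instance a tuple of non-commutative $L^p$ spaces. The closest earlier result to ours is that of Airta, Martikainen and Vuorinen \cite{AMV}. They proved the $T1$ theorem for such tuples under $\Dini_\alpha$ with
$$
\alpha=\frac1{\min((n+1)/n,s_1',\dots,s_{n+1}')},
$$
where $X_j$ has cotype $s_j$. This exponent is never below $n/(n+1)$. For scalar functions they obtained $\alpha=1/2$.

We dispense with the modulus of continuity altogether. For $x=(x_1,\dots,x_{n+1})$ put $\mathsf d_j(x)=\max_i|x_i-x_j|$. Let $\ud\hat x_j$ denote integration in all variables except $x_j$, and let $x'$ be the point $x$ with $x_j$ replaced by $x_j'$. We assume that for every $j$, all $R>0$ and almost all $x_j,x_j'$,
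\begin{align}
\int_{R<\mathsf d_j(x)\le 2R}|K(x)|\ud\hat x_j&\le C_K,\label{eq:size}\\
\int_{\mathsf d_j(x)>2|x_j-x_j'|}|K(x)-K(x')|\ud\hat x_j&\le C_K.\label{eq:hor}
\end{align}
Condition \eqref{eq:hor} is H\"ormander's condition. Already for $n=1$ it has been regarded as the natural goal for the $T1$ theorem, see e.g. \cite{Ya}. The kernels of \cite{AMV} with $\omega\in\Dini_0$ satisfy both conditions, but our kernels need not even be locally bounded off the diagonal. An SIO with such a kernel that satisfies the usual $T1$ assumptions is called a H\"ormander Calder\'on--Zygmund operator (CZO), see Definition \ref{defn:CZO}.

\begin{thm}\label{thm:intro}
Let $T$ be an $n$-linear H\"ormander CZO and let $\{X_1,\dots,X_{n+1}\}$ be a $\UMD$ H\"older tuple. If $1<p_1,\dots,p_n\le\infty$ and $0<1/r=\sum_{j=1}^n1/p_j\le1$, then
$$
\|T(f_1,\dots,f_n)\|_{L^r(X_{n+1}^*)}\lesssim\prod_{j=1}^n\|f_j\|_{L^{p_j}(X_j)}.
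$$
For $n\ge2$ there is a H\"ormander CZO for which this fails whenever $r<1$, even for scalar functions.
\end{thm}

We prove the estimate for a wider class of products (Theorem \ref{thm:main}). For $n=2$ it holds for every bounded trilinear form on any three $\UMD$ spaces. The linear case is included, but our main concern is $n\ge2$, where we know of no earlier $T1$ theorem under \eqref{eq:hor} even for scalar functions. For Dini kernels the restriction $r\ge1$ can be dropped, see Remark \ref{rem:dini}.

The proof in \cite{AMV} sorts the dyadic pieces of $T$ by complexity and estimates each complexity separately. Under \eqref{eq:hor} the complexities that carry the kernel may change from point to point, so we keep them together in one model operator (Section \ref{sec:SIO}). We then measure the distance between scales by a \emph{clock}, which assigns a duration to each cube. Section \ref{sec:clock} proves an estimate for H\"ormander kernels that holds for every clock. In Section \ref{sec:UMD} we use linear programming duality to build a clock adapted to the given functions. Roughly speaking, a product of at least two of their increments over a time $\rho$ has size $\rho$, even when the increments are taken at unrelated points.

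Several ingredients are borrowed. The telescoping in Section \ref{sec:SIO} goes back to \cite{Fi,BCR}, and the averaging over good cubes is that of \cite{GH,AMV}. Identity \eqref{eq:chen} is a form of Chen's relation from rough path theory, and Lemma \ref{lem:area} follows the idea of stochastic sewing \cite{Le}. The use of heights in Section \ref{sec:clock} was suggested by on-line colouring of intervals \cite{KT}.

\section{Basic notation and fundamental estimates}

The implicit constants in $\lesssim$ may depend on $d$, $n$, the exponents and the Banach spaces, which are complex.

\subsection*{Dyadic notation}
Cubes are half-open. We write $\ell(I)$ for the side length, $I^{(k)}$ for the $k$th parent, $\hat I=I^{(1)}$, $\ave f_I$ for the average, $\Delta_If$ for the martingale difference and $h_I$ for a cancellative Haar function. A \emph{tree} $\calT$ consists of a cube $Q_0$ and its dyadic subcubes down to a fixed generation. Its smallest cubes are the \emph{leaves}. A \emph{pair} is $o=(R,I)$ with $R,I\in\calT$ and $I\subset R$. It is \emph{trivial} if $I=R$.

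\subsection*{Preliminaries of Banach space theory}
Let $\eps_k$ be independent random signs. We use the Kahane--Khintchine inequality and the contraction principle freely \cite{HNVW1,HNVW2}. A $\UMD$ space $Z$ has finite cotype, and the following hold in $L^p(Z)$ for $1<p<\infty$.
\begin{enumerate}
\item[(U1)] Martingale transforms by bounded predictable scalar sequences are bounded, and $\|\sum d_k\|_p\sim\|\sum\eps_kd_k\|_p$ for martingale differences $d_k$.
\item[(U2)] $\|\sum\eps_k\E(g_k|\mathcal F_k)\|_p\lesssim\|\sum\eps_kg_k\|_p$ for every filtration $(\mathcal F_k)$. This is Bourgain's version of Stein's inequality \cite[Theorem 4.2.23]{HNVW1}.
\item[(U3)] If two martingale difference sequences $d_k,e_k$ are \emph{tangent}, that is, have the same conditional law given $\mathcal F_{k-1}$, then $\|\sum d_k\|_p\sim\|\sum e_k\|_p$. See \cite{Mc} and \cite[Section 4.4]{HNVW1}.
\item[(U4)] $\|\sum_Ia_I\ave f_Ih_I\|_p\lesssim\|(a_I)\|_{\BMO}\|f\|_p$ for scalars $a_I$, where
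$$
\|(a_I)\|_{\BMO}^2=\sup_I\frac1{|I|}\sum_{J\subset I}|a_J|^2.
$$
This is Bourgain's paraproduct estimate, see \cite{HH}.
\end{enumerate}
We also record a standard consequence of cotype.

\begin{lem}\label{lem:thin}
Let $Z$ have cotype $q_0<\infty$ and let $1\le p\le q_0$. Let $\delta_i\in\{0,1\}$ be independent of each other and of the signs, with $\E\delta_i\le1/N$ for an integer $N$. Then for $z_i\in Z$,
$$
\Big\|\sum\eps_i\delta_iz_i\Big\|_p\lesssim N^{-1/q_0}\Big\|\sum\eps_iz_i\Big\|_p.
$$
\end{lem}
\begin{proof}
We may assume that $p=q_0$ and $\E\delta_i=1/N$. Place the indices independently and uniformly into $N$ classes $c$. Since $L^{q_0}(Z)$ has cotype $q_0$, we have $\sum_c\|\sum_{i\in c}\eps_iz_i\|_{q_0}^{q_0}\lesssim\|\sum_i\eps_iz_i\|_{q_0}^{q_0}$. Average over the placement.
\end{proof}

\subsection*{Factorable forms}
Indices are read modulo $n+1$. An \emph{arc} is a tuple $\calI=(j,j+1,\dots,j+l)$ with $0\le l\le n$. It is \emph{full} if $l=n$ and \emph{proper} otherwise. The full arc starting at $j$ is $\calC_j$. A \emph{splitting} $\calI=\calI_1\cdots\calI_m$ cuts $\calI$ into consecutive arcs.

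Given Banach spaces $X_1,\dots,X_{n+1}$, let $X_\calI$ be the algebraic tensor product of the $X_j$, $j\in\calI$, and write $uv=u\otimes v$. An $(n+1)$-linear form $\tau$ on these spaces acts on every $X_{\calC_j}$, with each factor going into its own slot. In particular, $\tau$ is invariant under cyclic rotations of a product.

\begin{defn}\label{defn:fact}
The form $\tau$ is \emph{$\UMD$ factorable} if there are seminorms $|\cdot|_\calI$ on the spaces $X_\calI$ such that
\begin{enumerate}
\item $|u|_{(j)}=|u|_{X_j}$, and $|u|_\calI=|\tau(u)|$ for full arcs;
\item $|uv|_\calI\lesssim|u|_{\calI'}|v|_{\calI''}$ whenever $\calI=\calI'\calI''$;
\item the Banach space generated by $|\cdot|_\calI$ is $\UMD$ for every $\calI$.
\end{enumerate}
\end{defn}

For $n\le2$ every bounded form on $\UMD$ spaces is factorable: for $n=2$ take $|u|_{(j,j+1)}=|\tau(u\,\cdot)|_{X_{j+2}^*}$. For a H\"older tuple of non-commutative spaces $L^{s_j}$ one takes the norm of the product in $L^s$, where $1/s=\sum_{j\in\calI}1/s_j$.

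The trace of the product on any $\UMD$ H\"older tuple is also factorable. In the notation of \cite[Section 4]{AMV}, let $Y_\calI=Y(\{X_j\}_{j\in\calI})$, and for proper $\calI$ let $|u|_\calI$ be the norm of the product in the $\UMD$ space $Y(Y_\calI)$. For proper $\calI$, property (2) is the H\"older type inequality proved there, applied to the tuple formed by $\{X_j\}_{j\in\calI}$ and $Y_\calI$. For full $\calI$ we have $|\tau(uv)|\le|u|_{\calI'}|v|_{Y_{\calI'}}$. Moreover, $|v|_{Y_{\calI'}}\lesssim|v|_{\calI''}$, because products of unit vectors from the $X_j$, $j\in\calI'$, are bounded in $Y_{\calI''}$.

From now on $\tau$ is $\UMD$ factorable. Until Theorem \ref{thm:main} we fix $1<p_j<\infty$ with $\sum_{j=1}^{n+1}1/p_j=1$. We put $1/p_\calI=\sum_{j\in\calI}1/p_j$ and write $\|U\|_\calI$ for the $L^{p_\calI}$ norm of $|U|_\calI$.

\begin{lem}\label{lem:para}
Let $\calI=\calI'\calI''$ be proper. Let $(U_k)$ and $(V_k)$ be finite martingales in $X_{\calI'}$ and $X_{\calI''}$ with final values $U$ and $V$. Then
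$$
\Big\|\sum_kdU_kV_{k-1}\Big\|_\calI\lesssim\|U\|_{\calI'}\|V\|_{\calI''}.
$$
\end{lem}
\begin{proof}
By (U1) it suffices to bound $\sum\eps_kdU_kV_k$ and $\sum\eps_kdU_kdV_k$. As $dU_kV_k=\E(dU_kV|\mathcal F_k)$, (U2) reduces the first sum to $(\sum\eps_kdU_k)V$. The second equals $\E'(\sum\eps_k\eps_k'dU_k)(\sum\eps_k'dV_k)$. Now use H\"older's inequality and (U1).
\end{proof}

\subsection*{Increments}
Let $f_j\colon Q_0\to X_j$ be constant on the leaves of a tree. For an arc $\calI=(j,\dots,j')$ and a pair $(R,I)$ define
$$
F_\calI(R,I)=\big(\ave{f_j}_I-\ave{f_j}_R\big)\ave{f_{j+1}}_R\cdots\ave{f_{j'}}_R.
$$
Let $M_\calI$ be the function of mean zero with
$$
\Delta_LM_\calI=\Delta_Lf_j\,\ave{f_{j+1}}_L\cdots\ave{f_{j'}}_L.
$$
Thus $\Delta_LM_\calI=F_\calI(L,L')$ on each child $L'$ of $L$. Repeated use of Lemma \ref{lem:para} gives
\begin{equation}\label{eq:M}
\|M_\calI\|_\calI\lesssim\prod_{j\in\calI}\|f_j\|_{L^{p_j}(X_j)}\quad\text{for proper }\calI.
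\end{equation}

Let $I\subset R\subset Q$. Replacing the averages over $Q$ by those over $R$, one at a time from the left, we get
\begin{equation}\label{eq:chen}
F_\calI(Q,I)=F_\calI(Q,R)+F_\calI(R,I)-\sum_{\calI=\calI'\calI''}F_{\calI'}(R,I)F_{\calI''}(Q,R).
\end{equation}
By induction, if $R_0\supset\dots\supset R_N$ and $o_k=(R_{k-1},R_k)$, then
\begin{equation}\label{eq:chenN}
F_\calI(R_0,R_N)=\sum_{m\ge1}(-1)^{m-1}\sum_{\calI=\calI_1\cdots\calI_m}\ \sum_{k_1>\dots>k_m}F_{\calI_1}(o_{k_1})\cdots F_{\calI_m}(o_{k_m}).
\end{equation}
Finally, we define the scalars
$$
\Pi_j(R,I)=\sum_{I\subsetneq L\subset R}\tau\big(\ave{\Delta_LM_{\calC_j}}_I\big)-\tau\big(F_{\calC_j}(R,I)\big).
$$
This vanishes if $I$ is $R$ or a child of $R$. Both $F_\calI(R,\cdot)$ and $\Pi_j(R,\cdot)$ have mean zero over any partition of $R$ into cubes of $\calT$. By \eqref{eq:chenN},
\begin{equation}\label{eq:chenPi}
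\Pi_j(R_0,R_N)=\sum_k\Pi_j(o_k)+\sum_{m\ge2}(-1)^m\sum\tau\big(F_{\calI_1}(o_{k_1})\cdots F_{\calI_m}(o_{k_m})\big),
\end{equation}
where the last sum is over $\calC_j=\calI_1\cdots\calI_m$ and $k_1>\dots>k_m$.

\section{Multilinear singular integrals}\label{sec:SIO}

Let $\mathscr S$ be the linear span of the indicators of the standard dyadic cubes. We identify $T$ with the form $\Lambda(f_1,\dots,f_{n+1})=\langle T(f_1,\dots,f_n),f_{n+1}\rangle$ on $\mathscr S^{n+1}$. We assume \eqref{eq:size} and \eqref{eq:hor}, and that \eqref{eq:kernel} holds whenever $f_if_j=0$ for some $i\ne j$.

For cubes $I_1,\dots,I_{n+1}$ of the same size from one grid, not all equal, \eqref{eq:size} gives
\begin{equation}\label{eq:adj}
\int_{I_1\times\dots\times I_{n+1}}|K|\lesssim C_K\int_{I_1}\log\frac{2\ell(I_1)}{\operatorname{dist}(x_1,\partial I_1)}\ud x_1\lesssim C_K|I_1|.
\end{equation}
For $h\in\mathscr S$ of mean zero, let $\Lambda_j(h)$ be the limit of $\Lambda(1_U,\dots,h,\dots,1_U)$, with $h$ in slot $j$, as the cubes $U$ increase to $\R^d$. The limit exists by \eqref{eq:hor}. It is the pairing of $h$ with $T(1,\dots,1)$ or with the corresponding function for an adjoint of $T$.

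\begin{defn}\label{defn:CZO}
We call $T$ a \emph{H\"ormander CZO} if, in addition,
$$
|\Lambda(1_I,\dots,1_I)|\le C_T|I|\quad\text{and}\quad\|(\Lambda_j(h_I))_{I\in\calD}\|_{\BMO}\le C_T
$$
for all $j$, all cubes $I$ with $1_I\in\mathscr S$, and all dyadic grids $\calD$ of such cubes. We take $C_T\ge C_K$.
\end{defn}

For $f_j\in\mathscr S\otimes X_j$ we extend the form by linearity from
$$
\Lambda(g_1e_1,\dots,g_{n+1}e_{n+1})=\Lambda(g_1,\dots,g_{n+1})\,\tau(e_1\cdots e_{n+1}),
$$
and we abbreviate $f=(f_1,\dots,f_{n+1})$.

\subsection*{Model operators}
For a cube $Q$ of a tree and $x\in Q^{n+1}$ put
$$
\Phi_Q(x)=\tau\Big(\prod_jf_j(x_j)\Big)-\tau\Big(\prod_j\ave{f_j}_Q\Big)-\sum_j\sum_{L\subset Q}\tau\big(\Delta_LM_{\calC_j}(x_j)\big).
$$
A \emph{H\"ormander shift} on $\calT$ is a form
$$
\mathbb S(f)=\sum_{Q\in\calT}\int_{Q^{n+1}}K_Q\Phi_Q,
$$
where the scalar kernels $K_Q$ are constant on products of leaves and satisfy
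\begin{equation}\label{eq:dyhor}
\sum_{Q\supset L}\int_{Q^n}|K_Q(x)-K_Q(x')|\ud\hat x_j\le1
\end{equation}
for all $j$, all $L\in\calT$ and all $x_j,x_j'\in L$. No complexity is attached to it. The paraproducts of $T$ on $\calT$ are
$$
\pi_j(f)=\sum_{L\in\calT}\Lambda_j\big(\tau(\Delta_LM_{\calC_j})\big).
$$

\subsection*{The representation theorem}
After a dilation we may assume that the functions $f_j\in\mathscr S\otimes X_j$ are constant on the standard unit cubes. Let $\sigma_0,\sigma_1,\dots$ be independent and uniformly distributed in $\{0,1\}^d$. Let $\calD_\sigma$ consist of the cubes
$$
2^l([0,1)^d+m)+\sum_{0\le i<l}2^i\sigma_i,\qquad l\ge0,\ m\in\Z^d.
$$

\begin{thm}\label{thm:rep}
For a H\"ormander CZO we have
$$
\Lambda(f)=\E_\sigma\lim_{k\to\infty}\sum_{\substack{Q_0\in\calD_\sigma\\ \ell(Q_0)=2^k}}\Big(C\,\mathbb S_{Q_0}(f)+\sum_j\pi_{j,Q_0}(f)\Big),
$$
where $C\lesssim C_T$. Here $\mathbb S_{Q_0}$ is a H\"ormander shift, and $\pi_{j,Q_0}$ are the paraproducts, on the tree with root $Q_0$ and unit leaves.
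\end{thm}
\begin{proof}
Let $\bE_l$ average over the cubes of $\calD_\sigma$ of side $2^l$, in all variables at once. By \eqref{eq:adj} and weak boundedness, $\Lambda(\bE_lf)=O(2^{-ldn})$. Hence $\Lambda(f)=\sum_{l\ge1}(\Lambda(\bE_{l-1}f)-\Lambda(\bE_lf))$. Put
$$
\Psi_l(x)=\tau\Big(\prod_j\bE_{l-1}f_j(x_j)\Big)-\tau\Big(\prod_j\bE_lf_j(x_j)\Big)-\sum_j\sum_{\ell(L)=2^l}\tau\big(\Delta_LM_{\calC_j}(x_j)\big).
$$
Let $\bar K_l$ equal $\Lambda(1_{I_1},\dots,1_{I_{n+1}})/|I_1|^{n+1}$ on each product of cubes $I_j$ of side $2^{l-1}$. The $l$th term of the series is the generation $l$ of the paraproducts plus $\int\bar K_l\Psi_l$. This integral is understood as the sum of the integrals over the products $\mathbf I$ of cubes of side $2^l$.

Let $\varphi$ be a non-increasing Lipschitz function, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. Define
$$
K_k=K\cdot\big(\varphi(2^{-k}\mathsf d_1)-\varphi(2^{1-k}\mathsf d_1)\big),
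$$
which vanishes unless $2^{k-4}<\mathsf d_1<2^{k-2}$. Fix an integer $\nu$ with $2^{\nu-6}\ge\sqrt d$. For almost all $x_j,x_j'$ in a cube of side $2^l$ we have
\begin{equation}\label{eq:horcut}
\sum_{k>l+\nu}\int|K_k(x)-K_k(x')|\ud\hat x_j\lesssim C_K.
\end{equation}
Indeed, the cutoffs are non-negative with sum at most one, so the variation of $K$ is controlled by \eqref{eq:hor}. The variation of the $k$th cutoff contributes $O(2^{l-k}C_K)$ by \eqref{eq:size}.

Put $N_l=\bar K_l-\sum_{k>l+\nu}\bE_{l-1}K_k$. By \eqref{eq:adj} and weak boundedness, $|N_l|\lesssim C_T2^{-ldn}$. Moreover, $N_l$ vanishes on every $\mathbf I$ that does not meet $\{\mathsf d_1<2^{l+\nu-2}\}$. We have
\begin{equation}\label{eq:split}
\int\bar K_l\Psi_l=\sum_{\mathbf I}\int_{\mathbf I}N_l\Psi_l+\sum_{k>l+\nu}\sum_{\mathbf I}\int_{\mathbf I}K_k\Psi_l.
\end{equation}
The function $\Psi_l$ is a sum of $O(1)$ terms. Each has mean zero in some variable $x_j$ on the cubes of side $2^l$, and is at most $C_f2^{-ldn}|(\bE_{l-1}-\bE_l)f_j(x_j)|$. By \eqref{eq:horcut}, the absolute values of the summands in \eqref{eq:split} therefore add up to $O(2^{-ldn})$, uniformly in $\sigma$. This justifies all rearrangements below.

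Consider a summand of \eqref{eq:split}, with $k=l+\nu$ in the first sum. Let $\mathbf I=I_1\times\dots\times I_{n+1}$ and $Q=I_1^{(k-l)}$, the cubes being labelled by their unshifted versions. The summand depends only on $\sigma_0,\dots,\sigma_{l-1}$. The event that $I_1$ lies in the concentric cube $\frac12Q$ depends only on $\sigma_l,\dots,\sigma_{k-1}$ and has probability $2^{-d}$. So we may insert the factor $2^d1_{\frac12Q}(x_1)$ without changing the expectation. After this, only $\mathbf I\subset Q^{n+1}$ contribute.

On $Q^{n+1}$ we have $\Psi_l=(\bE_{l-1}-\bE_l)\Phi_Q$. Hence the terms belonging to a cube $Q$ of side $2^k$, $k>\nu$, add up to $\int K_Q\Phi_Q$ with
$$
K_Q=2^d1_{\frac12Q}(x_1)\big[(\bE_{k-\nu-1}-\bE_{k-\nu})N_{k-\nu}+(\bE_0-\bE_{k-\nu-1})K_k\big].
$$
For $k\le\nu$ put $K_Q=0$. Always $\int|K_Q|\ud\hat x_j\lesssim C_T$. If $Q\supset L$, $\ell(L)=2^l$ and $k>l+\nu$, then everything in this formula except $\bE_0K_k$ is constant in $x_j\in L$. Thus \eqref{eq:horcut} gives \eqref{eq:dyhor} up to a factor $C\lesssim C_T$.
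\end{proof}

\section{H\"ormander kernels and clocks}\label{sec:clock}

A \emph{clock} on a tree $\calT$ is a family of numbers $\alpha_L>0$, indexed by the cubes that are not leaves. Put
$$
\Theta(L)=\sum_{L'\supsetneq L}\alpha_{L'},\qquad\|\alpha\|=\sum_L\alpha_L|L|=\int_{Q_0}\Theta_\infty,
$$
where $\Theta_\infty(x)$ is the value of $\Theta$ on the leaf containing $x$.

For $u\ge0$ let $L(u,x)$ be the smallest cube containing $x$ with $\Theta(L)\le u$. Siblings have the same $\Theta$, so these cubes partition $Q_0$. Let $E_u$ be the corresponding averaging operator. A function is \emph{known at time $u$} if it is constant on these cubes.

The letters $A,B,P$ denote standard dyadic subintervals of the time axis $[0,\infty)$. We put $A^+=A+|A|$ and $t(A)=\sup A^+$.

\begin{prop}\label{prop:kernel}
Let $\kappa_Q$, $Q\in\calT$, be functions from $Q$ to a normed space that are constant on the leaves. Suppose that $\sum_{Q\supset L}|\kappa_Q(x)-\kappa_Q(x')|\le1$ for all $L\in\calT$ and $x,x'\in L$. If $\Xi_A\ge0$ and $E_{t(A)}\Xi_A^{10}\le1$ for all $A$, then
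$$
\sum_A|A|\sum_{Q\colon\Theta(Q)\in A}\int_Q\Xi_A\,|\kappa_Q-E_{t(A)}\kappa_Q|\lesssim\|\alpha\|.
$$
\end{prop}

We begin with a covering lemma. For an odd integer $V\ge1$ and an integer $D\ge1$, let $VB$ be the concentric dilate of $B$. Let $B_D$ be the interval of length $D|B|$ with the same right endpoint as $B$.

\begin{lem}\label{lem:cover}
Let $H$ be a non-decreasing function of the intervals $[a,b)\subset\R$ with values in $[0,1]$. Suppose that $H(J)=1$ unless $J\subset[0,\theta)$. Then
$$
\sum_B|B|\big(H(VB)-H(B_D)\big)_+\lesssim\frac VD\,\theta.
$$
\end{lem}
\begin{proof}
By integration over $\gamma\in[0,1)$, it suffices to bound $\sum|B|$ over a finite family of intervals with $H(B_D)\le\gamma<H(VB)$. Let $\epsilon\le\theta$ be the least of their lengths. Put $t_0=0$. While $t_i\le\theta$, let $t_{i+1}>t_i$ be the least point of $\epsilon\Z$ with $H([t_i,t_{i+1}))>\gamma$. The last point lies in $(\theta,2\theta]$.

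The interval $B_D\subset[0,\theta)$ contains no block $[t_i,t_{i+1})$. It therefore lies in a union $J$ of at most two consecutive blocks, and $|B|\le|J|/D$. The closure of $VB$ contains some point $t_i$, since otherwise $VB$ would lie in some $[t_i,t_{i+1}-\epsilon)$, where $H\le\gamma$. As $B\subset J$, it contains one of the at most three such points in $\bar J$. So each $J$ accounts for $O(V)$ intervals $B$ of each length. Sum over the lengths and then over $J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
\emph{Step 1: heights.} Fix $x$. For a family of vectors $k=(k_Q)_{Q\ni x}$ and a set $U$ of times, put $|k|_U=\sum_{\Theta(Q)\in U}|k_Q|$. Let $\kappa=(\kappa_Q(x))_Q$, and let $\kappa^u$ have the coordinates $E_u\kappa_Q(x)$ for $\Theta(Q)\le u$. By assumption, $|\kappa-\kappa^u|_{[0,u]}\le1$. For an interval $J\subset[0,\Theta_\infty(x))$ define
$$
H(J)=\max_\pi\,\inf_k\int_J|k-\kappa^u|_{J\cap[0,u]}\ud\pi(u),
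$$
where $\pi$ runs over the probability measures on $J$. The integrand depends on $u$ only through $L(u,x)$, so the maximum is attained. Choose a maximizer $\pi_J$ depending only on $L(\sup J,x)$, and put $k^J=\int\kappa^u\ud\pi_J(u)$. Only its coordinates with $\Theta(Q)<\inf J$ are used. For all other intervals put $H(J)=1$ and $k^J=\kappa$.

Taking $k=\kappa$ shows that $H\le1$. Thus $H$ satisfies the assumptions of Lemma \ref{lem:cover} with $\theta=\Theta_\infty(x)$. The number $H(J)$ is known at time $\sup J$, and so is $k^J$ if $J\subset[0,\infty)$.

We claim that if $U,J,J'$ lie in an interval $\wt J\subset[0,\infty)$, and $U$ is to the left of both $J$ and $J'$, then
\begin{equation}\label{eq:excess}
|k^J-k^{J'}|_U\le2H(\wt J)-H(J)-H(J').
\end{equation}
For $u\in J$ the set $\wt J\cap[0,u]$ contains the disjoint sets $U$ and $J\cap[0,u]$. So if $J\subset[0,\Theta_\infty)$, every $k$ satisfies
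$$
\int|k-\kappa^u|_{\wt J\cap[0,u]}\ud\pi_J(u)\ge H(J)+|k-k^J|_U.
$$
If $\wt J\subset[0,\Theta_\infty)$, add the same inequality for $J'$ and test $H(\wt J)$ with $(\pi_J+\pi_{J'})/2$. This gives \eqref{eq:excess}. Otherwise $H(\wt J)=1$. The choice $k=\kappa$ then gives $|\kappa-k^J|_U\le1-H(J)$, which is also trivially true if $J\not\subset[0,\Theta_\infty)$. Adding the same bound for $J'$ proves the claim.

\emph{Step 2: no multipliers.} Put $e_V(B)=H(VB)-H(B)$. Lemma \ref{lem:cover} with $D=1$ gives
\begin{equation}\label{eq:eV}
\sum_B|B|\,e_V(B)\lesssim V\Theta_\infty.
\end{equation}
By \eqref{eq:excess} with $\wt J=\hat P\cup\hat P^+$,
$$
|k^{P^+}-k^{\hat P^+}|_P\le e_7(P^+)+e_7(\hat P^+).
$$
Since $k^{P^+}=\kappa$ for large $P$, we can telescope over the ancestors $P$ of $A$ and obtain
\begin{equation}\label{eq:plain}
\sum_A|A|\,|\kappa-k^{A^+}|_A\le2\sum_P|P|\,|k^{P^+}-k^{\hat P^+}|_P\lesssim\Theta_\infty.
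\end{equation}

\emph{Step 3: small sets.} Let $l\ge0$, and let the sets $G_A$ satisfy $E_{t(A)}1_{G_A}\le2^{-5l}$. We show that
\begin{equation}\label{eq:small}
\sum_A|A|\int_{G_A}|\kappa-k^{A^+}|_A\lesssim2^{-l}\|\alpha\|.
\end{equation}
Fix $x$ and $P$. Let $\calM$ consist of the intervals $A$ with $A^{(l)}=P$ and $x\in G_A$. If $\calM$ is not empty, let $A_*$ be its rightmost element and $U$ its union. We apply \eqref{eq:excess} with $\wt J=P\cup P^+$. This interval lies in $VA^+$ for every $A\in\calM$, where $V=2^{l+2}+1$. We get
\begin{align*}
\sum_{A\in\calM}|\kappa-k^{A^+}|_A
&\le\sum_{A\in\calM}|k^{A^+}-k^{A_*^+}|_A+|k^{A_*^+}-k^{P^+}|_U+|k^{P^+}-\kappa|_P\\
&\le(2^l+2)\sum_{A\in\calM}e_V(A^+)+e_7(P^+)+|k^{P^+}-\kappa|_P.
\end{align*}
Multiply by $|A|=2^{-l}|P|$, sum over $P$ and integrate. By \eqref{eq:eV} and \eqref{eq:plain}, the last two terms contribute $O(2^{-l}\|\alpha\|)$.

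It remains to show that $\sum_A|A|\int_{G_A}e_V(A^+)\lesssim2^{-2l}\|\alpha\|$. With $B=A^+$ and $D=2^{3l}$ we have
$$
e_V(B)\le\big(H(VB)-H(B_D)\big)_++\big(H(B_D)-H(B)\big).
$$
The first part contributes $O(2^{-2l}\|\alpha\|)$ by Lemma \ref{lem:cover}. The second is non-negative, known at time $t(A)$ and at most $e_{2D+1}(B)$. By \eqref{eq:eV} it contributes $O(2^{-5l}D\|\alpha\|)$. This proves \eqref{eq:small}.

\emph{Step 4: conclusion.} The sets $\{\Xi_A>2^{l/2}\}$ are admissible in Step 3, and
$$
\Xi_A\le1+\sum_{l\ge0}2^{(l+1)/2}1_{\{\Xi_A>2^{l/2}\}}.
$$
Hence $\sum_A|A|\int(1+\Xi_A)|\kappa-k^{A^+}|_A\lesssim\|\alpha\|$. If $\Theta(Q)\in A$, then on $Q$
$$
\kappa_Q-E_{t(A)}\kappa_Q=(1-E_{t(A)})(\kappa_Q-k_Q^{A^+}).
$$
Since $E_{t(A)}\Xi_A\le1$, the proposition follows.
\end{proof}

\section{$\UMD$-valued extensions of singular integrals}\label{sec:UMD}

Fix a tree and functions $f_j$ that are constant on its leaves. We normalize $|Q_0|=1$ and $\|f_j\|_{L^{p_j}(X_j)}=1$. Choose an integer $q_0$ such that, for every proper arc, $p_\calI\le q_0$ and $|\cdot|_\calI$ has cotype $q_0$. Put $q=2q_0$. No constant below depends on the tree.

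\subsection*{Construction of the clock}
A \emph{walk} $w$ from $Q$ is given by a cube $R\subset Q$ and a partition $\calS\ne\{Q\}$ of $R$ into cubes of $\calT$. It descends from $Q$ to $R$ by forced steps. It then moves to a uniformly random child until it reaches some $I\in\calS$. Its \emph{outcome} is the random pair $o_w=(R,I)$. It \emph{leaves} the cubes $L$ with $I\subsetneq L\subset Q$ and \emph{enters} those with $I\subset L\subsetneq Q$. Given a clock, we put
$$
\cost(w)=\Theta(I)-\Theta(Q)=\sum_{w\text{ leaves }L}\alpha_L.
$$

\begin{lem}\label{lem:chain}
Suppose that weights $a(w)\ge0$ satisfy $\sum_wa(w)\PP(w\text{ enters }L)=|L|$ for all $L\ne Q_0$. Let $a_Q$ be the total weight of the walks from $Q$. If $a_Q>0$, let $\nu_Q$ be the law of $o_w$ when $w$ is chosen among them with probability $a(w)/a_Q$.

Then there is a random sequence $Q_0\supsetneq Q_1\supsetneq\cdots$, in which each non-leaf $Q$ occurs with probability $a_Q$, with the following property. If the pairs $\wt o_i$ are conditionally independent given the sequence, with laws $\nu_{Q_i}$, then
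$$
\Big\|\sum_i\eps_iF_\calI(\wt o_i)\Big\|_\calI\lesssim1\quad\text{for all proper }\calI.
$$
\end{lem}
\begin{proof}
The weighted mass entering a non-leaf $L\ne Q_0$ is $|L|$, and so is the mass leaving it. Hence the mass of the walks that end at $L$ is $a_L$. For a leaf this mass is $|L|$, and $a_{Q_0}=1$.

Given a non-leaf $Q_i$, choose a walk from $Q_i$ with probability $a(w)/a_{Q_i}$, run it, and let $o_i=(R_i,Q_{i+1})$ be its outcome. By induction on the generation, a non-leaf $Q$ occurs with probability $a_Q$, and the final leaf is uniformly distributed.

Let $L_0\supset L_1\supset\cdots$ be all the cubes visited. Put $\theta_k=1$ if the step from $L_k$ is random and $\theta_k=0$ if it is forced. Let $L_k'$ be a uniformly chosen child of $L_k$ that does not influence the process. At stage $k$ we reveal $L_k$, $L_{k-1}'$ and the walk that is about to leave $L_k$. Then $\theta_kF_\calI(L_k,L_{k+1})$ and $\theta_kF_\calI(L_k,L_k')$ are tangent martingale differences. Let $U^\calI$ be the martingale formed by the first sequence. By (U3) and (U1),
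$$
\|U^\calI\|_\calI\lesssim\Big\|\sum_kF_\calI(L_k,L_k')\Big\|_\calI.
$$
The right side depends only on the law of $(L_k)$, which is the law of the cubes containing a uniformly distributed point. For such a point the summands are tangent to the differences of $M_\calI$. So \eqref{eq:M} gives $\|U^\calI\|_\calI\lesssim1$.

Let $V^\calI$ be the martingale that starts at $0$, stays constant during forced steps, and changes by $F_\calI(R_i,L_{k+1})-F_\calI(R_i,L_k)$ in a random step of the $i$th walk. Its final value is $\sum_iF_\calI(o_i)$. Let $s_i$ be the generation of $Q_i$, which is a stopping time. During the random steps of the $i$th walk we have $F_\calI(R_i,L_k)=V^\calI_k-V^\calI_{s_i}$. Therefore \eqref{eq:chen} yields
$$
V^\calI=U^\calI-\sum_{\calI=\calI'\calI''}\Big[\sum_k(U^{\calI'}_{k+1}-U^{\calI'}_k)V^{\calI''}_k-\sum_i(U^{\calI'}_{s_{i+1}}-U^{\calI'}_{s_i})V^{\calI''}_{s_i}\Big].
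$$
Lemma \ref{lem:para} applies to both inner sums, in the second case for the stopped filtration. By induction on the length of $\calI$ we get $\|V^\calI\|_\calI\lesssim1$. Finally, $F_\calI(o_i)$ and $F_\calI(\wt o_i)$ are tangent martingale differences in $i$, so (U3) and (U1) finish the proof.
\end{proof}

\begin{prop}\label{prop:clock}
There is a clock with $\|\alpha\|\lesssim1$ and the following property. For every non-leaf $Q$ and every $\lambda\in\{1,2,4,\dots\}$ there are functions $\phi\ge\psi\ge0$ on the pairs inside $Q$ such that
\begin{equation}\label{eq:young}
\lambda\,\big|\tau\big(F_{\calI_1}(o_1)\cdots F_{\calI_m}(o_m)\big)\big|\le\phi(o_1)+\sum_{b=2}^m\psi(o_b)
\end{equation}
for all such pairs $o_b$ and all splittings of a full arc with $m\ge2$, and
\begin{equation}\label{eq:budget}
\E\phi(o_w)\le\lambda^q\,\E\cost(w),\qquad\E\psi(o_w)\le\E\cost(w)
\end{equation}
for all walks $w$ from $Q$.
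\end{prop}
\begin{proof}
We add to every $\alpha_L$ the number $1/N$, where $N$ is the number of generations. This raises $\|\alpha\|$ by at most one. It also settles all $\lambda$ beyond some $\lambda_0$: take $\psi=0$ and let $\phi$ be $\lambda$ times the largest of the finitely many values $|\tau(\cdots)|$. So we only consider $\lambda\le\lambda_0$.

Fix a splitting. We study a finite linear program in the non-negative variables $\mu_{Q,\lambda}(o_1,\dots,o_m)$, where the pairs lie inside $Q$, and $a_{b,\lambda}(w)$, $1\le b\le m$. The objective is to maximize
$$
\sum\lambda\,\mu_{Q,\lambda}(o_1,\dots,o_m)\,\big|\tau\big(F_{\calI_1}(o_1)\cdots F_{\calI_m}(o_m)\big)\big|.
$$
The constraints are that the $b$th marginal of $\mu_{Q,\lambda}$ at each pair $o$ is at most $\sum_{w\text{ from }Q}a_{b,\lambda}(w)\PP(o_w=o)$, and that for every non-leaf $L$
$$
\sum_w\bar a(w)\PP(w\text{ leaves }L)\le|L|,\qquad\bar a(w):=\sum_\lambda\Big(\lambda^qa_{1,\lambda}(w)+\sum_{b\ge2}a_{b,\lambda}(w)\Big).
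$$

We show that the maximum is $\lesssim1$. Take a feasible point. A walk that enters $L$ leaves $\hat L$, so the weights $2^{-d}\bar a$ satisfy the hypothesis of Lemma \ref{lem:chain} with $\le$ in place of $=$. We increase them on the walks consisting of one forced step until equality holds, and apply the lemma.

Given the sequence $(Q_i)$, draw $(\lambda_i,o_i^1,\dots,o_i^m)$ independently from the subprobability measures $2^{-d}\mu_{Q_i,\lambda}/a_{Q_i}$. With the remaining probability take $\lambda_i=0$ and trivial pairs. Put $\xi_i^b=F_{\calI_b}(o_i^b)$. The objective equals $2^d\,\E\sum_i\lambda_i|\tau(\xi_i^1\cdots\xi_i^m)|$.

Take independent sign sequences $\eps^1,\dots,\eps^{m-1}$ and put $\eps_i^m=\prod_{b<m}\eps_i^b$. For suitable unimodular $\zeta_i$,
$$
\sum_i\lambda_i|\tau(\xi_i^1\cdots\xi_i^m)|=\E_\eps\,\tau\Big(\Big(\sum_i\eps_i^1\zeta_i\lambda_i\xi_i^1\Big)\prod_{b=2}^m\Big(\sum_i\eps_i^b\xi_i^b\Big)\Big).
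$$
By H\"older's inequality and the contraction principle, the objective is therefore
$$
\lesssim\Big(\sum_\lambda\lambda\Big\|\sum_i\eps_i1_{\{\lambda_i=\lambda\}}\xi_i^1\Big\|_{\calI_1}\Big)\prod_{b=2}^m\Big\|\sum_i\eps_i\xi_i^b\Big\|_{\calI_b}.
$$
For $b\ge2$ the law of $o_i^b$ on $\{\lambda_i\ne0\}$ is at most $\nu_{Q_i}$. So $(\xi_i^b)_i$ is distributed as $(\delta_iF_{\calI_b}(\wt o_i))_i$, where the $\delta_i\in\{0,1\}$ are conditionally independent given $(Q_i,\wt o_i)_i$. These factors are $\lesssim1$ by Lemma \ref{lem:chain}. The law of $o_i^1$ on $\{\lambda_i=\lambda\}$ is at most $\lambda^{-q}\nu_{Q_i}$. We get the same description, now with conditional means $\E\delta_i\le\lambda^{-q}$. By Lemma \ref{lem:thin} the first factor is $\lesssim\sum_\lambda\lambda^{1-q/q_0}\lesssim1$.

By linear programming duality there are $\alpha_L\ge0$ with $\sum\alpha_L|L|\lesssim1$, and for each $Q$ and $\lambda$ functions $\phi_1,\dots,\phi_m\ge0$, such that
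\begin{gather*}
\lambda\,\big|\tau\big(F_{\calI_1}(o_1)\cdots F_{\calI_m}(o_m)\big)\big|\le\sum_b\phi_b(o_b),\\
\E\phi_1(o_w)\le\lambda^q\,\E\cost(w),\qquad\E\phi_b(o_w)\le\E\cost(w)\quad(b\ge2).
\end{gather*}
Let $\phi$ be the sum of all the $\phi_b$ over the finitely many splittings, and let $\psi$ be the sum of those with $b\ge2$. Add the corresponding clocks and multiply by $n+1$.
\end{proof}

\subsection*{Local estimates}
We fix this clock. The first lemma upgrades \eqref{eq:budget} to all moments by a John--Nirenberg argument.

\begin{lem}\label{lem:local}
Let $S\in\calT$ and $0<\rho\le\rho'$. To each walk $w=(R,\calS)$ from $S$ whose cost is always at most $\rho'$ we can attach a function $N_w\colon\calS\to[1,\infty)$, with $\E N_w^s\le C_s$ for all $s<\infty$, so that the following holds. Let $(R_b,I_b)$ be outcomes of such walks $w_b$, one of which always has cost at most $\rho$. Then for every splitting of a full arc with $m\ge2$,
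$$
\Big|\tau\Big(\prod_{b=1}^mF_{\calI_b}(R_b,I_b)\Big)\Big|\lesssim\rho'\Big(\frac\rho{\rho'}\Big)^{1/q}\prod_{b=1}^mN_{w_b}(I_b).
$$
\end{lem}
\begin{proof}
Take $\phi$ and $\psi$ for the cube $S$ and the $\lambda$ with $\lambda^q\le\rho'/\rho<(2\lambda)^q$. Given $w$, let $\chi=\phi$ if its cost is always at most $\rho$, and $\chi=\psi$ otherwise. Call a pair \emph{good} if it is trivial or $\chi\le2^d\rho'$ on it. By \eqref{eq:budget}, $\E\chi\le\rho'$ for every walk from $S$ that can end only at cubes containing cubes of $\calS$ or their siblings.

In particular, a one-step pair $(\hat I,I)$ is good if $I\subsetneq R$ contains a cube of $\calS$, since it has probability $2^{-d}$ in such a walk. Next consider the maximal cubes $I\subset R$ that contain a cube of $\calS$ and for which $(R,I)$ is not good. Together with the remaining cubes of $\calS$ they define such a walk. By Chebyshev's inequality they cover at most half of $R$. For each of them, $(R,\hat I)$ and $(\hat I,I)$ are good. Repeat the construction inside each $I$, with $I$ in place of $R$.

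This cuts the descent from $R$ to any cube of $\calS$ into good pairs. Their number exceeds $2k+1$ with probability at most $2^{-k}$. Let $N_w$ be the $(n+1)$th power of this number.

Expand each $F_{\calI_b}(R_b,I_b)$ by \eqref{eq:chenN}. We obtain $O(\prod_bN_{w_b}(I_b))$ products of at least two factors. In a non-zero product, $\psi\le2^d\rho'$ on all the pairs, and $\phi\le2^d\rho'$ on at least one of them. Rotate that factor to the front. Then \eqref{eq:young} bounds the product by $O(\rho'/\lambda)$.
\end{proof}

We also allow the partition $\calS=\{S\}$ in this lemma, with $N_w=1$, since the product then vanishes.

\begin{lem}\label{lem:area}
If $\Theta(R)\le t\le\Theta(R)+\rho$, then
$$
\Big(\frac1{|R|}\int_R|\Pi_j(R,L(t,x))|^{10}\ud x\Big)^{1/10}\lesssim\rho.
$$
\end{lem}
\begin{proof}
Let $c(\rho)$ be the supremum of the left side over all admissible $R$ and $t$. It vanishes for $\rho<\min\alpha_L$. Let $N$ be a large integer. For $x\in R$ put $R_0=R$ and
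$$
R_{2k+1}=L\big(\min(t,\Theta(R_{2k})+\rho/N),x\big).
$$
If $R_{2k+1}=L(t,x)$, put $R_{2k+2}=R_{2k+1}$. Otherwise let $R_{2k+2}$ be the child of $R_{2k+1}$ containing $x$. In the latter case $\Theta(R_{2k+2})>\Theta(R_{2k})+\rho/N$. Hence $R_{2N}=L(t,x)$.

Apply \eqref{eq:chenPi}. The terms $\Pi_j(R_{2k+1},R_{2k+2})$ vanish. The terms $\Pi_j(R_{2k},R_{2k+1})$ are martingale differences with normalized $L^{10}$ norms at most $c(\rho/N)$. By Burkholder's inequality their sum has norm at most $C\sqrt N\,c(\rho/N)$.

There remain $O_N(1)$ products. Given $R_k$, the pair $(R_k,R_{k+1})$ is the outcome of a walk from $R$ of cost at most $\rho$. By Lemma \ref{lem:local} with $\rho'=\rho$ and H\"older's inequality, each product has norm $O(\rho)$. Thus
$$
c(\rho)\le C\sqrt N\,c(\rho/N)+C_N\rho.
$$
Choose $N$ with $C\sqrt N\le N/2$ and iterate.
\end{proof}

\subsection*{Estimates for model operators}

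\begin{prop}\label{prop:shift}
Every H\"ormander shift satisfies
$$
|\mathbb S(f)|\lesssim\prod_{j=1}^{n+1}\|f_j\|_{L^{p_j}(X_j)}.
$$
\end{prop}
\begin{proof}
We keep the normalization and the clock from above. Regard $K_Q$ as a function $\kappa_Q^j$ of $x_j$ with values in $L^1(Q_0^n)$, and put
$$
\Omega_{Q,A}^j=|\kappa_Q^j-E_{t(A)}\kappa_Q^j|.
$$
By \eqref{eq:dyhor} and Proposition \ref{prop:kernel}, it suffices to bound $|\mathbb S(f)|$ by $O(1)$ sums of the form
\begin{equation}\label{eq:goal}
\sum_B|B|\sum_{Q\colon\Theta(Q)\in B}\int_Q\Xi_B\,\Omega_{Q,B}^j,\qquad E_{t(B)}\Xi_B^{10}\lesssim1.
\end{equation}

\emph{Expansion of $\Phi_Q$.} Write $f_j(x_j)=\ave{f_j}_Q+(f_j(x_j)-\ave{f_j}_Q)$ and multiply out. Below, a point in a pair stands for the leaf containing it. The term with a single difference, in slot $j$, combines with the $j$th sum in $\Phi_Q$ to give $-\Pi_j(Q,x_j)$. A term with differences in the slots $j_1<\dots<j_m$, $m\ge2$, equals $\tau(\prod_bF_{\calI_b}(Q,x_{j_b}))$, where $\calI_b$ runs from $j_b$ up to the next of these slots.

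Define the pairs
$$
o_A(x)=\big(L(t(A),x),L(t(\hat A),x)\big),
$$
and note that $t(\hat A)\le\inf A+4|A|$. Let $A$ run through the intervals containing $\Theta(Q)$ in increasing order. For $x\in Q$ the pairs $o_A(x)$ then lead from $Q$ to the leaf of $x$, and only finitely many are non-trivial. By \eqref{eq:chenN} and \eqref{eq:chenPi}, $\Phi_Q$ is a signed sum of the terms $\Pi_j(o_B(x_j))$ with $B\ni\Theta(Q)$, and of products
\begin{equation}\label{eq:prod}
W=\tau\Big(\prod_{b=1}^mF_{\calI_b}\big(o_{A_b}(x_{j_b})\big)\Big),\qquad m\ge2,\quad A_b\ni\Theta(Q).
\end{equation}
There are $O(1)$ choices of the arcs and of the indices $j_b$, and we fix one. The indices $j_b$ may now repeat, but factors with the same variable have different intervals $A_b$.

\emph{The terms $\Pi_j$.} Since $E_{t(B)}\Pi_j(o_B)=0$, we have
$$
\Big|\int K_Q\,\Pi_j(o_B(x_j))\ud x\Big|\le\int_Q|\Pi_j(o_B)|\,\Omega_{Q,B}^j.
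$$
Let $\Xi_B=|\Pi_j(o_B)|/|B|$ on the union of the cubes with $\Theta(Q)\in B$, and $\Xi_B=0$ elsewhere. On this union $\Theta(L(t(B),x))\ge\inf B$. So Lemma \ref{lem:area} with $\rho=4|B|$ gives $E_{t(B)}\Xi_B^{10}\lesssim1$, as required in \eqref{eq:goal}.

\emph{Size of the products.} Let $A\subset B\subset A^{(k)}$, and let $S$ be a maximal cube with $\Theta(S)\in A$. On each cube $L(t(B),x)\subset S$, the pair $o_B$ is the outcome of a walk from $S$ of cost at most $4|B|$. We use Lemma \ref{lem:local} with $\rho=4|A|$ and $\rho'=2^k\rho$. It gives a function $N_{A,k,B}$ on the union of the disjoint cubes $S$, which we extend by zero. This function is known at time $t(\hat B)$, and $E_{t(B)}N_{A,k,B}^s\le C_s$ for all $s$.

In \eqref{eq:prod} let $A$ be the smallest and $A^{(k)}$ the largest of the intervals $A_b$. The cube $Q$ lies in one of the cubes $S$. With $N_b=N_{A,k,A_b}(x_{j_b})\ge1$ we get
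$$
|W|\lesssim2^{-k/q}|A^{(k)}|\prod_bN_b.
$$
Let $N=\max_bN_b$ and $v=(2q+1)(n+1)$. If $N^{n+1}\le2^{k/(2q)}$, the right side is at most $2^{-k/(2q)}|A^{(k)}|$. Otherwise $2^k\le N^{2q(n+1)}$, and it is at most $2^{-k/q}|A|N^v$. In both cases
\begin{equation}\label{eq:W}
|W|\lesssim2^{-k/(2q)}\sum_b|A_b|N_b^v.
\end{equation}

\emph{Cancellation.} For each variable $x_j$ that occurs in $W$, let $B_j$ be the largest interval attached to it. The factor with this interval is annihilated by $E_{t(B_j)}$, and the other factors in $x_j$ are known at time $t(B_j)$. So in $\int K_QW$ we may apply $1-E_{t(B_j)}$ to $K_Q$ in each of these variables. The new kernel $\wt K_Q$ satisfies
$$
\int|\wt K_Q|\ud\hat x_j\le2^n\,\Omega_{Q,B_j}^j(x_j)
$$
for each of them. If $j=j_b$ and $A_b\subsetneq B_j$, then $N_b$ is known at time $t(B_j)$, and $E_{t(B_j)}\Omega_{Q,B_j}^j\le2E_{t(B_j)}\Omega_{Q,A_b}^j$. Hence \eqref{eq:W} gives
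$$
\Big|\int K_QW\Big|\lesssim2^{-k/(2q)}\sum_b|A_b|\int_QN_{A,k,A_b}^v\,\Omega_{Q,A_b}^{j_b}.
$$

\emph{Summation.} Fix $b$ and write $B=A_b$. Given $Q$, $B$ and $k$, there are at most $(2k+1)^n$ choices of the other intervals. So the sum of all the products is bounded as in \eqref{eq:goal}, with
$$
\Xi_B=\sum_{k\ge0}(2k+1)^n\,2^{-k/(2q)}\max_{A\colon A\subset B\subset A^{(k)}}N_{A,k,B}^v.
$$
The maximum is over at most $2^{k+1}$ functions, so its conditional $L^{10q}$ norm at time $t(B)$ is $O(2^{k/(10q)})$. The series therefore converges, and $E_{t(B)}\Xi_B^{10}\lesssim1$.
\end{proof}

\subsection*{Estimates for singular integrals}

\begin{thm}\label{thm:main}
Let $T$ be an $n$-linear H\"ormander CZO and let $\tau$ be a $\UMD$ factorable form on $X_1\times\dots\times X_{n+1}$. If $1<p_j\le\infty$ and $\sum_{j=1}^{n+1}1/p_j=1$, then for $f_j\in\mathscr S\otimes X_j$,
$$
|\Lambda(f_1,\dots,f_{n+1})|\lesssim C_T\prod_{j=1}^{n+1}\|f_j\|_{L^{p_j}(X_j)}.
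$$
\end{thm}
\begin{proof}
Let $C_T=1$, and suppose first that all exponents are finite. We use Theorem \ref{thm:rep}. The shifts are bounded by Proposition \ref{prop:shift}. For the paraproducts write $\calC_j=\calI\,(j-1)$. Then
$$
\pi_j(f)=\int\tau\Big(M_\calI\sum_L\Lambda_j(h_L)\ave{f_{j-1}}_Lh_L\Big),
$$
which is bounded by \eqref{eq:M} and (U4). H\"older's inequality sums these bounds over the cubes $Q_0$.

Infinite exponents follow by a standard argument. Let $f_i$ have mean zero and support in a dyadic cube $I$. Split the other functions into their parts inside and outside a fixed large dilate of $I$. The case just proved bounds the term with all parts inside, and \eqref{eq:hor} bounds the rest. Hence
\begin{equation}\label{eq:atom}
|\Lambda(f)|\lesssim|I|\prod_l\|f_l\|_\infty.
\end{equation}

Now fix $i\ne j$ and let $\|f_l\|_\infty\le1$ for $l\ne i,j$. Let $M$ be the dyadic maximal operator and $O_k=\{M|f_i|>2^k\}$. The differences of the good parts in the Calder\'on--Zygmund decompositions at successive heights give $f_i=\sum_kg_k$ in $L^{n+1}(X_i)$. Here $|g_k|\lesssim2^k1_{O_k}$, and $g_k$ has mean zero on the maximal dyadic cubes of $O_k$. Decompose $f_j$ in the same way, with sets $O_l'$. By \eqref{eq:atom}, for $1<p<\infty$,
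\begin{align*}
|\Lambda(f)|&\lesssim\sum_{k,l}2^{k+l}\min(|O_k|,|O_l'|)\\
&=\int_0^\infty\Big(\sum_{|O_k|>t}2^k\Big)\Big(\sum_{|O_l'|>t}2^l\Big)\ud t\lesssim\|M|f_i|\|_p\,\|M|f_j|\|_{p'}.
\end{align*}
This settles the tuples with exactly two finite exponents. Multilinear Riesz--Thorin interpolation gives the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The estimate is the dual form of Theorem \ref{thm:main}. For the counterexample let $n\ge2$ and $G=[2,3)^d$, and put
$$
K(x)=1_G(x_{n+1})\sum_{l\ge1}l^{-2}\,2^{ld(n-1)}\sum_I1_I(x_1)\cdots1_I(x_n),
$$
where $I$ runs over the dyadic subcubes of $[0,1)^d$ of side $2^{-l}$. Then $\int|K|\ud\hat x_j\le\sum_ll^{-2}$ for every $j$, so the integral operator with this kernel is a H\"ormander CZO. For such a cube $I$ we have $T(1_I,\dots,1_I)\ge l^{-2}|I|$ on $G$, while $\prod_{j\le n}\|1_I\|_{p_j}=|I|^{1/r}$. Letting $l\to\infty$ shows that the estimate fails for $r<1$.
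\end{proof}

\begin{rem}\label{rem:dini}
The failure of the weak endpoint estimate under a H\"ormander type condition was shown by Grafakos, He and Slav\'ikov\'a \cite{GHS}. For pointwise kernels with $\omega\in\Dini_0$ that endpoint estimate does hold \cite{LZ}. The standard argument that closes \cite[Section 4]{AMV} then extends Theorem \ref{thm:intro} to all $1/n<r<\infty$ for such kernels. So the multilinear $\UMD$ theorem of \cite{AMV} holds in its whole range with $\alpha=0$.
\end{rem}

\begin{rem}
We have not optimized the dependence of the constants on the $\UMD$ constants. For $n\ge3$ our argument says nothing about forms that are not $\UMD$ factorable.
\end{rem}

\end{document}
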